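# Stable modification in codimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Temkin's stable modification theorem from relative curves to families of any relative dimension. Consider a flat finitely presented family, not necessarily proper, whose generic fiber is smooth or nodal in codimension one. After a generically étale alteration of the base, and away from a closed set of codimension at least two in every fiber, the family has a unique minimal modification with nodal fibers. Marked divisors are allowed, and there is no restriction on the characteristics. For curves nothing is removed, and one recovers Temkin's theorem.

## 1. Introduction

### 1.1. The motivation

Two modification theorems for families hold in all characteristics. The reduced fiber theorem [BLR], whose local prototype is Epp's theorem [Epp], applies in any relative dimension, but it only makes the fibers smooth in codimension zero. Temkin's stable modification theorem [Tem1], which refines de Jong's [dJ], makes the fibers nodal in a canonical way, but only for relative curves. In [Tem2] it is extended to non-integral bases, with more control on the base change, again for curves.

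Temkin expects that families of any dimension have poly-stable modifications [Tem1, Remark 3.4.2]. In characteristic zero, semi-stable reduction over higher-dimensional bases is known [AK], [ALT]. I know of no published result that goes beyond codimension zero in all dimensions and all residue characteristics. Recent announcements on resolution in positive characteristic (see [PS]) concern varieties over a field, and are not used here.

This paper settles codimension one. The result contains the stable modification theorem and is new in positive and mixed characteristic.

### 1.2. The main results

A one-dimensional noetherian local ring with residue field $\kappa$ is a *node* if its associated graded ring is $\kappa[u,v]/(q)$ for a square-free quadratic form $q$; cf. [Kol, 1.41]. The node is *ordinary* if $q$ has non-zero discriminant. This is automatic unless $\kappa$ is imperfect of characteristic 2.

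Let $S$ be an integral quasi-compact quasi-separated scheme with generic point $\eta$, and let $d\ge1$. A *pair* $(X,D)$ consists of a flat finitely presented $S$-scheme $X$ with fibers of pure dimension $d$, and a flat finitely presented closed subscheme $D$, possibly empty, with fibers of pure dimension $d-1$. We do not assume that $X$ is separated.

Let $X^{\le1}$ be the set of points of codimension at most one in their fibers. The pair is *semi-stable at* $x\in X^{\le1}$ if, at the points above $x$ in the fiber over an algebraic closure of the residue field:

* the local ring of the fiber of $X$ is regular or a node;
* when $x\in D$, this ring is regular and the fiber of $D$ is reduced.

The pair is *semi-stable in codimension one* if this holds on all of $X^{\le1}$. It is *semi-stable* if, in addition, the fibers of $X$ are Gorenstein and $D$ is Cartier. Then $\omega_{X/S}(D)$ is invertible.

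An *$\eta$-modification* is a proper morphism of pairs that is an isomorphism on generic fibers. A quasi-compact open $U\subset X$ is *big* if it contains $X^{\le1}$. A *partial modification* of $(X,D)$ is an $\eta$-modification
$$f:(Y,E)\to(U,D\cap U)$$
with $U$ big and with fibers of dimension at most one. Every $\eta$-modification restricts to a partial one. We call $f$ *semi-stable* if $(Y,E)$ is semi-stable, and *stable* if moreover $\omega_{Y/S}(E)$ is $f$-ample. For $d=1$ we have $U=X$, and these are the notions of [Tem1], by Theorem 1.1 there.

**Theorem 1.1** (uniqueness). *Assume that $S$ is normal.*

*(i) Two stable partial modifications of $(X,D)$ are uniquely isomorphic over the open set where both are defined.*

*(ii) If $(X,D)$ has a semi-stable partial modification $Y$, then it has a stable one, and $Y$ factors through it over a big open set.*

**Corollary 1.2.** *Over a normal base, the stable partial modification is an isomorphism over the semi-stable locus. Wherever it is defined, it is compatible with automorphisms and with smooth morphisms of pairs.*

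**Theorem 1.3** (existence). *Let $(X,D)$ be a pair whose generic fiber is semi-stable in codimension one. Then there is a generically étale alteration $S'\to S$ such that $(X,D)\times_SS'$ has a stable partial modification $(Y,E)$.*

*If $2$ is invertible on $S$, one can also arrange that $Y$ is étale locally isomorphic to $\mathbf A^{d-1}\times\{uv=a\}$, with $a$ a local section of $\mathcal O_{S'}$.*

**Remark 1.4.** (i) In characteristic 2, non-ordinary nodes are unavoidable. Take the surface $z^2+ayz+xy^2=0$ over $\overline{\mathbf F}_2[[a]]$. Its generic fiber has normal crossings, and the two branches are defined over the extension $w^2+aw+x=0$ of the function field of the singular line. In a partial modification with only ordinary nodes, this extension would be unramified at the Gauss valuation. But its residue extension adjoins $\sqrt x$, however the base is extended.

(ii) For $d\ge2$ we prove nothing over points of codimension at least two in the fibers. The full poly-stable modification problem is not solved here.

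### 1.3. Overview

The global plan is that of [Tem1, §3.4]: uniformize valued fields, treat valuation rings, and glue on the Riemann–Zariski space of the base.

Over a valued field $K$, a family is locally at a point of codimension one a curve over $F=K(x_1,\dots,x_{d-1})$, with the Gauss valuation. The stable reduction theorem applies after a finite extension $F'/F$, but we are only allowed to extend $K$. Since the residue field of $F$ can be imperfect, $F'/F$ can be wild. The one-dimensional uniformization theorems of [Tem1, Theorem 6.3.1] and [Kuh2] need a perfect residue field, so they do not apply. See [DL] and [DG] for recent work over tame and perfect fields.

The new step is to descend a coordinate from $F'$ to $F$. This is Theorem 2.2, whose proof is postponed to §6. In §2 we deduce the uniformization we need. Section 3 proves Theorem 1.1 by means of pluricanonical forms, as in [KSB]. Valuation rings are treated in §4, and Theorem 1.3 is proved in §5.

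## 2. Uniformization of valued fields

### 2.1. Background

We write $K^\circ$, $\widetilde K$ and $\widehat K$ for the valuation ring, residue field and completion of a valued field. A bar denotes topological closure. A finite extension is *unramified* if the extension of valuation rings is local-étale. A *Gauss field* over $K$ is $K(x_1,\dots,x_m)$ with the Gauss valuation.

Let $K$ be an algebraically closed valued field. We use the following known facts.

**(A)** A finitely generated valued extension of $K$ for which Abhyankar's inequality is an equality is defectless [Kuh1, Theorem 1.1]. Suppose that $K$ has height one and $F$ is finite over the completion of a Gauss field. Then every finite extension of $F$ has an orthonormal basis containing $1$ [Tem1, Corollary 6.3.6]. Such a basis stays orthonormal over any immediate extension of $F$, because its residues stay independent.

**(B)** If $L/K$ is finitely generated of transcendence degree one and both fields have height one, then $L$ is unramified over some $K(t)$ [Tem1, Theorem 2.1.8].

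**(C)** A finite separable extension of fields of height one is unramified if its completion is [Tem1, Proposition 2.2.1].

**(D)** Let $X$ be flat of finite type over $K^\circ$, with reduced generic fiber. Its normalization, also in a finite extension of the function fields, is finite over $X$ and has reduced fibers. Conversely, if the fibers are reduced and the generic fiber is normal, then $X$ is normal [Tem1, Theorem 3.5.5 and Proposition 3.5.2]. By localization the same holds for schemes over the valuation ring of a Gauss field.

We also use freely that a flat algebra of finite type over a valuation ring is finitely presented [Tem1, Lemma 3.5.1].

**Theorem 2.1.** *Let $K$ be algebraically closed of height one, with residue field $k$. Let $L/K$ be a finitely generated extension of valued fields of transcendence degree $d$, with $\operatorname{tr.deg}(\widetilde L/k)\ge d-1$. Then $L$ is unramified over $K(x_1,\dots,x_{d-1},t)$ for a transcendence basis in which the $x_i$ lie in $L^\circ$ and have algebraically independent residues.*

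The analytic input is the following.

**Theorem 2.2.** *Let $K$ be algebraically closed of height one, and let $F$ be finite over the completion of a Gauss field over $K$. Let $\mathcal L$ be a complete immediate extension of $F$. Assume that $\mathcal LF'=\overline{F'(t)}$ for a finite extension $F'/F$ and some element $t$. Then $\mathcal L=\overline{F(u)}$ for all $u$ in a non-empty open subset of $\mathcal L$.*

### 2.2. Reduction to analytic fields

*Proof of Theorem 2.1.* Suppose first that Abhyankar's inequality is an equality. Lift a separating transcendence basis of $\widetilde L/k$. If it has only $d-1$ elements, add an element $t$ whose value generates $|L^\times|/|K^\times|\cong\mathbf Z$. Then $L/K(x,t)$ has trivial ramification index and separable residue extension, so it is unramified by (A).

Otherwise $|L^\times|=|K^\times|$ and $\operatorname{tr.deg}(\widetilde L/k)=d-1$. There are two cases.

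*Case 1: $\widetilde L/k$ is not finitely generated.* We bound a singularity by the arithmetic genus, in the spirit of [Put]. Let $x$ lift a transcendence basis of $\widetilde L/k$, and put $F=K(x)$ and $\kappa=k(x)$. Let $\mathcal C$ be the regular projective $F$-curve with function field $L$. Fix a closed point $P$, of degree $n$, and put $A=\mathcal O(\mathcal C\setminus P)$.

Every element of $L^\circ$ is a ratio $f/g$ with $f,g\in A\cap L^\circ$ and $|g|=1$. As $\widetilde L/\kappa$ is algebraic, $A\cap L^\circ$ maps onto $\widetilde L$. The extension $\widetilde L/\kappa$ is infinite and $\kappa$ has finite degree of imperfection, so it contains elements of arbitrarily large degree. Choose $\psi\in A\cap L^\circ$ whose residue has degree greater than both $n$ and $n-\chi(\mathcal O_{\mathcal C})$. Then $\psi$ is not algebraic over $F$.

Let $Y$ be the normalization in $L$ of the projective line over $F^\circ$ with coordinate $\psi$. By (D) it is finite over that line, and its closed fiber $Y_s$ is reduced. By flatness, $\chi(\mathcal O_{Y_s})=\chi(\mathcal O_{\mathcal C})$.

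The divisor $\psi=\infty$ is flat over $F^\circ$, so its closed points are specializations of $P$. Their degrees over $\kappa$ therefore add up to at most $n$. Every irreducible component of $Y_s$ contains one of these points.

Let $y$ be the center of $L^\circ$, and let $Z$ be obtained by normalizing $Y_s$ at $y$ only. Evaluation at the points over $\infty$ gives $h^0(\mathcal O_Z)\le n$. Hence
$$\dim_\kappa(\mathcal O_Z/\mathcal O_{Y_s})\le n-\chi(\mathcal O_{\mathcal C})<[\kappa(y):\kappa].$$
So $Y_s$ is regular at $y$.

Let $x'$ lift a separating transcendence basis of $\kappa(y)/k$, and let $t$ lift a uniformizer of $\mathcal O_{Y_s,y}$. Then $\mathcal O_{Y,y}$ is local-étale over $K^\circ[x',t]$. Thus $L/K(x',t)$ is unramified.

*Case 2: $\widetilde L/k$ is finitely generated.* Let $x$ lift a separating transcendence basis. Let $F\subset\widehat L$ be the unramified extension of $\widehat{K(x)}$ with residue field $\widetilde L$. Then $\widehat L/F$ is immediate.

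Apply (B) over the algebraic closure $K(x)^a$. Its residue field is algebraically closed, so $L$ lies in the henselization of some $K(x)^a(t)$. Hence there is a finite extension $F_1/K(x)$ such that $t\in LF_1$ and $L$ lies in the henselization of $F_1(t)$. Theorem 2.2 applies with $F'=FF_1$.

The differentials $dx_i$ are independent in $\Omega_{L/K}$. Indeed, in characteristic $p$ the monomials in $x$ with exponents less than $p$ are orthogonal over $L^p$. So the elements $u\in L$ for which $(x,u)$ is a separating transcendence basis form the complement of a proper $K$-subspace, and are dense. Choose such a $u$ with $\widehat L=\overline{F(u)}$. Then $\widehat L$ is unramified over $\overline{K(x,u)}$, and (C) finishes the proof. ∎

## 3. Semi-stable pairs

### 3.1. Nodes in families

**Lemma 3.1.** *Every pair has an open subset $X^m$, compatible with base change, on which the pair is semi-stable. A point of $X^{\le1}$ lies in $X^m$ if and only if the pair is semi-stable at it.*

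*Proof.* View a geometric point of $X$, with values in a field $\Omega$, as a closed point of its fiber. Call a point of $D$ *mild* if $X$ and $D$ are smooth there. Call a point outside $D$ mild if the completed local ring of the fiber is $\Omega[[T_0,\dots,T_d]]/(g)$, where $g\notin\mathfrak m^3$ and
$$g\notin(z^2,y^3)+z\mathfrak m^2+\mathfrak m^4\tag{1}$$
for all $y,z\in\mathfrak m$ that are independent modulo $\mathfrak m^2$.

Near such a point, $X$ is a relative Cartier divisor in a smooth $S$-scheme. The ideal in (1) depends only on the flag $\langle z\rangle\subset\langle y,z\rangle$ in $\mathfrak m/\mathfrak m^2$. Since flag bundles are proper, the mild points form an open set $X^m$. It commutes with base change. On it the fibers are Gorenstein and $D$ is Cartier.

To compare the two conditions, work over an algebraically closed field $k$. Regular points are mild, subject to the condition on $D$. Non-reduced generic points are not mild. If a singular point $x$ of codimension one is mild or a node, it is a hypersurface singularity
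$$g=az^2+byz+cy^2,$$
where $y,z$ are regular parameters of the ambient space at $x$.

If $x$ is not a node, then $g\in(z^2)+(y,z)^3$ for suitable parameters, so $x$ is not mild. If $x$ is an ordinary node, the quadratic part of $g$ is not a square, so $x$ is mild.

For a non-ordinary node we may take $a=1$ and $b\in(y,z)$, with the residue of $c$ not a square. Then $dc\ne0$ in $\Omega_{\kappa(x)/k}$. At the geometric point, put $z'=z+c(x)^{1/2}y$. The quadratic part of $g$ is $z'^2$. Its cubic part modulo $z'$ is $\ell y^2$, where $\ell$ is a linear form independent of $y$ and $z'$. This is not a cube, so $x$ is mild. ∎

Here are three consequences. First, an $\eta$-modification that is semi-stable at all points over $x\in X^{\le1}$ is semi-stable over a neighborhood of $x$.

Second, bigness and semi-stability of fibers are constructible conditions on $S$. So semi-stable and stable partial modifications descend in filtered limits of bases, by [EGA, IV, §§8–9, 11]. We refer to this as *approximation*.

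Third, any family of opens covering $X^{\le1}$ has a finite subfamily doing so. Indeed, this holds in each fiber, and $S$ is compact in the constructible topology.

**Lemma 3.2.** *Let $O$ be a regular semi-local ring of pure dimension one, with radical $J$. Let $\kappa\subset O/J$ be a subfield with $\dim_\kappa O/J=2$. Then the preimage of $\kappa$ in $O$ is a node. Every node arises in this way from its normalization.*

*Proof.* The preimage has maximal ideal $J$, and its graded ring is $\kappa\oplus\bigoplus_{n\ge1}(O/J)T^n$. This ring is reduced, generated in degree one, and has Hilbert function $1,2,2,\dots$. Conversely, the blow-up of the closed point of a node has a reduced exceptional divisor of degree two. So it is the normalization, and the two graded rings agree in positive degrees. ∎

### 3.2. Pluricanonical forms

**Proposition 3.3.** *Assume that $S$ is normal. Let $f_i:(Y_i,E_i)\to(X,D)$, $i=1,2$, be semi-stable partial modifications defined over all of $X$. Then, for $m\ge0$, the sheaves $f_{i*}\big(\omega_{Y_i/S}(E_i)^{\otimes m}\big)$ coincide inside the direct image from the generic fiber.*

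*Proof.* By approximation, assume that $S$ is of finite type over $\mathbf Z$. Then $Y_2$ satisfies $(S_2)$. So it suffices to check that a section from $Y_1$ is regular at the generic points of the fibers of $Y_2$ over points of codimension one in $S$. After a faithfully flat base change, $S$ is the spectrum of a discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field.

Let $w$ be the valuation given by a component of the closed fiber of $Y_2$, so that $w(\pi)=1$. Its center on $X$ lies in $X^{\le1}$, so its center $y$ on $Y_1$ lies in $Y_1^{\le1}$. We claim that a generator of $\omega_{Y_1/S}(E_1)$ at $y$ is regular at $w$.

If $Y_1$ is smooth at $y$, a generator is $dt_1\wedge\dots\wedge dt_d$ or $d\log t_1\wedge dt_2\wedge\dots\wedge dt_d$. The claim is then clear, since $t_1$ is a power of $\pi$ times a unit at $w$.

If $y$ is a node, we use Néron's smoothening process. Write $Y_1=\{g=0\}$ in a smooth scheme $P$ with regular parameters $\pi,u,v$ at $y$. Since $w(u),w(v)\ge w(\pi)$, we have $g\in(\pi,u,v)^2$. Let $P'$ be obtained from $P$ by adjoining $u'=u/\pi$ and $v'=v/\pi$, and put $g'=g/\pi^2$. Then $w$ is centered on $Y'=\{g'=0\}$. The closed fiber of $Y'$ is an affine conic over $\kappa(y)$, whose quadratic part is the square-free form $q$ of the node.

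The projective closure of this conic is reduced and has $\chi=1$. It meets the line at infinity in a reduced divisor of degree two, so its normalization has $h^0\le2$. Hence there is at most one non-regular point, and that point is rational. If it exists, the conic is the cone $q=0$. So the new center of $w$ is smooth or a node.

Since $du\wedge dv/g=du'\wedge dv'/g'$, a generator of $\omega_{Y_1/S}$ is also a generator of $\omega_{Y'/S}$. Over $\mathcal O_w$ we have $\pi\Omega_{P'/S}\subset\Omega_{P/S}$. So the order of $dg'$ at $w$ is smaller than the order of $dg$, which is finite. After finitely many steps the center is therefore smooth, and the claim follows. ∎

### 3.3. Blowing down

**Proposition 3.4.** *Let $f:(Y,E)\to(X,D)$ be a semi-stable partial modification and let $x\in X^{\le1}$. Over an étale neighborhood of $x$, the map $f$ factors through a stable modification.*

*Proof.* By approximation, assume that $S$ is noetherian. Let $s$ be the image of $x$, and let $A$ be the strict henselization of $\mathcal O_{X,x}$. Put $Y_A=Y\times_X\operatorname{Spec}A$ and $Y_0=Y_A\otimes k(s)$.

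If $\omega_{Y/S}(E)$ is ample on the closed fiber of $Y_A$, we are done. Otherwise it has degree $\le0$ on an integral curve $Z$ in that fiber. By induction on the number of curves in the fiber, it suffices to contract $Z$.

The scheme $Y_0$ is reduced and one-dimensional. Write $Y_0=Z\cup W$, with $W$ the union of the other components, and put $N=Z\cap W$ and $\kappa_Z=H^0(\mathcal O_Z)$. These objects are defined over the separable closure of $k(s)$. Passing to the algebraic closure is a universal homeomorphism, preserves reducedness of $Y_0$, and commutes with their formation. We may therefore verify assertions about them on the geometric fiber.

We have $N\ne\emptyset$. Otherwise, after étale localization, $Z$ would lift to an open and closed part of $Y$. Its image in $X$ would have fiber dimension $d-1$ at $x$. By flatness, this image would be the closure of a non-empty open subset of $X_\eta$, contrary to semicontinuity.

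The points of $N$ are nodes with two regular branches, and $N$ is reduced. Adjunction over $\kappa_Z$ gives
$$0\ge2h^1(\mathcal O_Z)-2+\deg N+\deg(E\cap Z).$$
Hence $H^1(\mathcal O_Z)=0$ and $\deg N+\deg(E\cap Z)\le2$.

Since $A$ is henselian, there is an effective Cartier divisor $H$ on $Y_A$ that is finite over $A$, misses $Z$, and meets every other curve of the closed fiber. The sheaf $\mathcal M=\mathcal O(H)$ is trivial on $Z$ and ample on $W$. Replace it by a power and use the exact sequences
$$0\to\mathcal M^n|_W(-N)\to\mathcal M^n|_{Y_0}\to\mathcal O_Z\to0.$$
We may then assume that, for all $n\ge1$, the sheaf $\mathcal M^n|_{Y_0}$ is globally generated and has no $H^1$.

The fibers of $f$ have dimension at most one, so Nakayama's lemma gives $H^1(Y_A,\mathcal M^n)=0$. Thus $H^0(Y_A,\mathcal M^n)$ is flat over $S$ and commutes with base change, and $\mathcal M$ is globally generated. We obtain a morphism
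$$Y_A\to Y'=\operatorname{Proj}\Big(A\oplus\bigoplus_{n\ge1}H^0(Y_A,\mathcal M^n)\Big).$$
It is an isomorphism over $\eta$, and $Y'$ is projective over $A$ and flat over $S$.

The fiber of $Y'$ over $s$ is $W$ with $N$ pinched to $\operatorname{Spec}\kappa_Z$. The new point is regular if $\deg N=1$. It is a node if $\deg N=2$, by Lemma 3.2. If $E$ meets $Z$, then both $N$ and $E\cap Z$ have degree one. Hence $E\to Y'$ is a closed immersion on the fiber over $s$, with image in the regular locus. By Nakayama's lemma it is a closed immersion.

Now spread $Y'$ out to an étale neighborhood of $x$ and apply Lemma 3.1. ∎

*Proof of Theorem 1.1 and Corollary 1.2.* A stable modification is the relative Proj of $\bigoplus_m f_*(\omega_{Y/S}(E)^{\otimes m})$. So (i) follows from Proposition 3.3.

For (ii), choose finitely many étale neighborhoods as in Proposition 3.4 whose images cover $X^{\le1}$. By (i), their stable modifications carry a descent datum that respects the ample sheaves. They descend to a stable partial modification. The local maps from $Y$ agree on the schematically dense generic fiber, so they descend too.

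The corollary follows from (i), because automorphisms and smooth pullbacks preserve stability. ∎

Call a pair *modifiable* if it has a semi-stable partial modification.

**Lemma 3.5.** *Assume that $S$ is normal.*

*(i) If every point of $X^{\le1}$ has a modifiable étale neighborhood, then $(X,D)$ has a stable partial modification.*

*(ii) If an $\eta$-modification of a big open subset of $X$ is modifiable, then $(X,D)$ is modifiable.*

*Proof.* Part (i) is the descent argument just given. For (ii), compose the two modifications after removing from $X$ the image of the complement of the second big open. This image has codimension at least two in each fiber. ∎

## 4. Desingularization over valuation rings

In §§4.1–4.3 the field $K$ is algebraically closed of height one, $k=\widetilde K$, and $F=K(x_1,\dots,x_{d-1})$ is a Gauss field. An *$F^\circ$-curve* is a flat $F^\circ$-scheme of finite type with fibers of pure dimension one. The subscript $s$ denotes the closed fiber.

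### 4.1. Blow-ups at good points

Fix an integral separated $F^\circ$-curve $C$ with normal generic fiber and function field $L$. A *model* is an integral scheme $Y$ that is proper and birational over $C$. It has the same generic fiber as $C$.

A point $y\in Y$ is *good* if it lies in the generic fiber, or if $\mathcal O_{Y_s,y}$ is regular or an ordinary node. By (D), a model is normal at its good points, and a normal model has only finitely many bad points.

Let $y$ be a good closed point of $Y_s$. Lift a separating transcendence basis of $\kappa(y)/k$ to $x'\subset\mathcal O_{Y,y}$, and put $F'=K(x')$. Then $\mathcal O_{Y,y}$ is a local ring of a semi-stable $F'^\circ$-curve in the usual sense. So the blow-up formulas of [Tem1, §4.3] are available, provided we choose $F'$ anew at each point.

**Lemma 4.1.** *Let $y$ be a good closed point of $Y_s$.*

*(i) Let $\mathcal O_{Y,y}\to O$ be a local homomorphism to a valuation ring extending $K^\circ$, with value group $|K^\times|$. There is a blow-up supported at $y$, with only good points over $y$, after which $O$ is centered at a regular point of the closed fiber.*

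*(ii) Let $Y_1$ be a normal model. There is a sequence of blow-ups over $y$ after which all points over $y$ are good and the rational map to $Y_1$ is defined at them.*

*Proof.* (i) We may assume that $y$ is a node. Étale locally $Y$ is given by $uv=a$ with $0\ne a\in K$. Choose $\pi\in K$ with $|\pi|=\max(|u|,|v|)$, computed in the strict henselization of $O$. Then $|a|\le|\pi|^2<1$.

The ideal $(u,v)$ is a Fitting ideal of the differentials over $F'^\circ$. So $(u,v,\pi)$ is defined on $Y$ and supported at $y$. Its blow-up has the charts
$$(u/\pi)(v/\pi)=a/\pi^2,\qquad u\cdot(\pi/u)=\pi,\qquad v\cdot(\pi/v)=\pi.$$
The center of $O$ lies in the smooth part of the first chart.

(ii) Let $w$ be the valuation of a component of $Y_{1,s}$, and suppose that $w$ is centered at $y$. We first make its center a generic point of the closed fiber. By (i), we may assume that $Y_s$ is regular at $y$. Let $t_0$ lift a uniformizer.

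In the $w$-completion of $L$, let $F''$ be the unramified extension of $\widehat{F'}$ with residue field $\kappa(y)$. Newton's iteration shows that $F''^\circ$ lies in the closure of $\mathcal O_{Y,y}$.

The valuation $w$ is residually transcendental on $F''(t_0)$. Over an algebraic closure it is therefore the Gauss valuation of a disc, with some center $\alpha$ and radius $\rho$. Thus
$$|t_0-b|_w=\max(\rho,|\alpha-b|)\qquad(b\in F'').$$
By (A), applied to $F''(\alpha)$, this function attains its minimum at some $b$. Write the minimum as $|\pi|$ with $\pi\in K$.

Since $|b|\le|t_0|_w<1$, we can approximate $t_0-b$ by an element $t\in\mathcal O_{Y,y}$ with the same image as $t_0$ in $\mathcal O_{Y_s,y}$. Then $|t|_w=|\pi|$, and by minimality the residue of $t/\pi$ is not in $\kappa(y)$.

Blow up $(t,\pi)$. All new points are good. The center of $w$ is either the generic point of the exceptional line, or a regular closed point with residue field strictly larger than $\kappa(y)$. The residue field of $w$ is finitely generated, so the second alternative occurs only finitely often.

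Do this for all such $w$, and call the result $Y'$. The normalized join of $Y'$ and $Y_1$ has finite fibers over the points of $Y'$ above $y$. Indeed, a curve in such a fiber would not be contracted in $Y_1$, so it would be one of the valuations $w$. By normality, the join is isomorphic to $Y'$ near these points. ∎

### 4.2. Gluing local models

**Proposition 4.2.** *The curve $C$ has a model all of whose points are good.*

*Proof.* Let $\mathfrak C$ be the space of valuation rings of $L$ centered on $C$. It is quasi-compact. For a normal model $Y$, let $G(Y)\subset\mathfrak C$ be the open set of valuations whose center is good.

We claim that these sets cover $\mathfrak C$. Let $O\in\mathfrak C$ be centered in $C_s$. By Theorem 2.1, $O$ is local-étale over $O_0=O\cap K(x',t)$, where $K(x')$ is a Gauss field. Lemma 4.1(ii), applied to the projective line over $K(x')^\circ$, shows that $O_0$ is a filtered union of local rings of good points.

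Descending the étale equation, we see that $O$ is also a filtered union of good local rings with fraction field $L$. A large enough one dominates a local ring of $C$, and is a local ring of a normal model. This proves the claim.

It remains to find, for normal models $Y_1,Y_2$, a normal model $Y$ with $G(Y)\supset G(Y_1)\cup G(Y_2)$. We use Zariski's patching argument.

A birational map between normal models is undefined at only finitely many closed points. Apply Lemma 4.1(ii) at the good points of indeterminacy of $Y_2\dashrightarrow Y_1$, and obtain $Y_2'$. Every valuation in $G(Y_2)$ now has a good center on $Y_2'$ at which the map to $Y_1$ is defined. So it has a good center on the normalized join $J$ of $Y_1$ and $Y_2'$.

The map $J\to Y_1$ is an isomorphism outside a finite set of closed points. Let $Y$ agree with $J$ over the bad points of $Y_1$, and with $Y_1$ elsewhere. This model has the required property. ∎

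### 4.3. The case of height one

Over a valuation ring, an integral closed subscheme is flat over a quotient valuation ring. So taking closures does not increase fiber dimension. When the height is finite, we may therefore discard the closure of any subset of codimension at least two in a fiber.

**Proposition 4.3.** *Let $K$ be algebraically closed of height one. Every pair over $K^\circ$ whose generic fiber is semi-stable in codimension one is modifiable.*

*Proof.* By Lemma 3.5(i), it suffices to work on an affine neighborhood $X$ of a point $\xi$ of codimension one in $X_s$. Choose functions $x_1,\dots,x_{d-1}$ that are algebraically independent in $\kappa(\xi)$, and put
$$C=X\times_{\mathbf A^{d-1}}\operatorname{Spec}F^\circ.$$
This is a localization of $X$ containing $\xi$. It is flat over $F^\circ$, since every element of $F^\circ$ is a constant times a unit. So it is an $F^\circ$-curve.

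An $\eta$-modification of $C$ spreads out to a neighborhood of $\xi$. By Lemma 3.1, it is enough to find one whose fibers satisfy the two local conditions of §1.2.

*Step 1. The generic fiber is normal.* By (D) we may assume that $C$ is normal and integral. The normalization $D^\nu$ of $D_C$ is obtained by adjoining finitely many functions $g_i/\pi$, with $\pi\in K$ and $g_i\in\mathcal O(C)$. After blowing up $(\pi,g_1,g_2,\dots)$, the closure of $D_{C,\eta}$ becomes $D^\nu$. It remains $D^\nu$ on every further model.

Take a model as in Proposition 4.2. The closed fiber of $D^\nu$ is reduced by (D), and the local rings of $D^\nu$ at its points are valuation rings with value group $|K^\times|$. Lemma 4.1(i) moves these points off the nodes. This completes Step 1.

*Step 2. The general case.* Let $\Sigma$ be the union of the components of codimension one of the singular locus of $X_\eta$. Mark the normalization of $X$ by the closure of the reduced preimage of $D_\eta\cup\Sigma$. By Step 1 and Lemma 3.5, this pair has a stable partial modification.

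Restricting it over $C$ gives a projective $C$-scheme $Y$ with a marked divisor. This divisor is normal by (D). Hence it is a disjoint union $E\sqcup N$, where $N$ lies over the closure of $\Sigma$.

Let $M$ be the normalization of the closure of $\Sigma$ in $C$. Its local rings are valuation rings, and its closed fiber is reduced. The map $N\to M$ is finite locally free. It has rank two by Lemma 3.2.

The finite set $N$ lies in an affine open $\operatorname{Spec}A\subset Y$. Let $A'\subset A$ be the preimage of $\mathcal O(M)$. Replacing $\operatorname{Spec}A$ by $\operatorname{Spec}A'$ gives the pushout $Y'=Y\sqcup_NM$; see [Fer].

To see that $A'$ is finitely generated, choose a finitely generated subalgebra $B\subset A'$ that surjects onto $\mathcal O(M)$ and over which $A$ is finite. Then $A/A'=\mathcal O(N)/\mathcal O(M)$ is a finitely presented $B$-module. So $A'$ is finite over $B$. It follows that $Y'$ is an $F^\circ$-curve, proper over $C$.

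Since $A/A'$ is flat over $F^\circ$, the pushout commutes with passage to the fibers. By Lemma 3.2, we have $Y'_\eta=C_\eta$, and the new points of $Y'_s$ are nodes. So $(Y',E)$ is as required. ∎

### 4.4. Induction on height

**Proposition 4.4.** *Let $R$ be a valuation ring of finite height with separably closed fraction field $K$. Every pair over $R$ whose generic fiber is semi-stable in codimension one has a stable partial modification.*

*Proof.* By Lemma 3.5 we may assume that $X$ is affine, and it suffices to prove modifiability. Height zero is Lemma 3.1.

*Step 1. $K$ is algebraically closed.* Height one is Proposition 4.3. In larger height, let $\mathfrak p$ be the prime just below the maximal ideal. Put $R'=R_{\mathfrak p}$ and $\bar R=R/\mathfrak p$. Then $\bar R$ has height one and an algebraically closed fraction field.

By induction, $X_{R'}$ has a stable partial modification. Discard the closure of the set over which it is undefined. Embed it in a projective space and take its closure over $R$. By Lemma 3.5(ii), we are reduced to the case where $(X,D)_{R'}$ is semi-stable.

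Now $X_{\bar R}$ has a stable partial modification $(\bar Y,\bar E)$. Shrinking and localizing again, assume that $X$ is affine and that $\bar Y$ is defined over all of $X_{\bar R}$. For large $m$, embed $\bar Y$ in a projective space over $X_{\bar R}$ by sections of $\omega(\bar E)^{\otimes m}$.

The generic fiber of $X_{\bar R}$ is the closed fiber of the affine scheme $X_{R'}$. So these sections lift to sections of $\omega_{X_{R'}/R'}(D)^{\otimes m}$. Add sections vanishing on that fiber until the sheaf is generated. We get a morphism $X_{R'}\to\mathbf P^N$.

Let $Y\subset\mathbf P^N_X$ be the schematic closure of its graph, and let $E$ be the closure of $D_{R'}$. Both are flat over $R$, and $(Y,E)_{R'}=(X,D)_{R'}$. The schemes $Y_{\bar R}$ and $\bar Y$ are flat closed subschemes of $\mathbf P^N_{X_{\bar R}}$ with the same generic fiber, so they coincide. In the same way, $E_{\bar R}=\bar E$. Thus every fiber of $(Y,E)$ is semi-stable.

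*Step 2. $K$ is separably closed.* Let $R^a$ be the valuation ring of $K^a$. Since the valuation is non-trivial, $K$ is dense in $K^a$. The map $X_{R^a}\to X$ is a homeomorphism. So we may assume that $X=\operatorname{Spec}A$ has a semi-stable generic fiber, and that $X_{R^a}$ has a stable modification $Y^a$ defined everywhere.

For large $m$, the scheme $Y^a$ is the closure of the graph of the map given by finitely many generators $s_i$ of $\Gamma\otimes_KK^a$, where $\Gamma=H^0(X_\eta,\omega(D)^{\otimes m})$. It depends only on the $A\otimes R^a$-module $M$ spanned by the $s_i$.

Choose a finitely generated $A$-submodule $M_0\subset\Gamma\cap M$ that spans $\Gamma$ over $K$. By density, each $s_i$ is congruent modulo $R^aM_0$ to an element of $\Gamma$. So $M$ has generators in $\Gamma$. Schematic closure commutes with flat base change, so $Y^a$ descends to $R$, together with its marked divisor. ∎

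## 5. Proof of the main results

It remains to prove Theorem 1.3. By approximation, we may assume that $S$ is of finite type over $\mathbf Z$. Let $K$ be a separable closure of its function field. Every valuation ring $R$ of $K$ centered on $S$ has finite height. By Proposition 4.4, $(X,D)_R$ has a stable partial modification $Y_R$.

Suppose that $2$ is invertible, and let $y$ be a node of codimension one in a fiber of $Y_R$. The node is ordinary, so the singular scheme of the fiber is smooth at $y$. Étale coordinates on that scheme make $Y_R$, near $y$, a semi-stable curve over the valuation ring of a Gauss field. Étale locally it is given by $uv=b$, where $b$ is a unit times an element of $R$. Shrinking the big open, we may thus cover $Y_R$ by finitely many étale charts of the form stated in the theorem.

We now follow [Tem1, §5]. The scheme $\operatorname{Spec}R$ is a limit of generically étale quasi-alterations of $S$ [Tem1, Lemma 3.2.2]. So $Y_R$, together with its charts, is defined over one of them, say $S_R$.

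The Riemann–Zariski spaces of the $S_R$ form an open cover of the quasi-compact space $\operatorname{RZ}_K(S)$. Choose a finite subcover. There is then a generically étale alteration $S'\to S$ covered by opens $S'_i$, each of which maps to one of the $S_R$ [Tem1, 3.2.1, 3.2.6, 3.2.7]. We may take $S'$ to be normal.

Over each $S'_i$ we have a stable partial modification, defined over a big open $U_i\subset X\times_SS'_i$. By Theorem 1.1(i), these glue over $\bigcup U_i$, which is big in $X\times_SS'$. ∎

## 6. Uniformization of analytic fields

We prove Theorem 2.2. The Taylor expansions used below go back to Kaplansky [Kap]. Descent of a generator through a *tame* extension is [Kuh2, Theorem 1.5]. Our treatment of the wild case is an optimal approximation argument in the sense of [DK].

Let $F_0\subset F$ be the completion of the Gauss field $K(x_1,\dots,x_m)$. Put $k=\widetilde K$, $\kappa'=\widetilde{F'}$ and $\mathcal L'=\mathcal LF'$. All these fields have value group $|K^\times|$.

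### 6.1. The candidate for a generator

Choose an orthonormal basis $\xi_1=1,\xi_2,\dots,\xi_n$ of $F'/F$. By (A) it is also an orthonormal basis of $\mathcal L'/\mathcal L$, and $\mathcal L'/F'$ is immediate.

If $t\in F'$, then $\mathcal L=F$ and there is nothing to prove. Otherwise $r=\operatorname{dist}(t,F')$ is positive and is not attained.

By (A), any $\alpha$ algebraic over $F'$ satisfies $|t-\alpha|\ge|t-a|$ for some $a\in F'$. Hence $|t-\alpha|>r$. So a given non-zero polynomial $P\in F'[T]$ has no zero in the disc $|T-a|\le|t-a|$, once $a\in F'$ has $|t-a|$ close to $r$. For such $a$,
$$|P(t)-P(a)|<|P(a)|=|P(t)|.\tag{2}$$
In particular, $F'[t]$ is dense in $\mathcal L'$.

Write $t=\sum u_j\xi_j$ with $u_j\in\mathcal L$. Then $r=\max_j\operatorname{dist}(u_j,F)$. Choose $j$ attaining the maximum and put $u=u_j$. Let $e:F'\to F$ be the $j$-th coordinate, an $F$-linear map of norm one. Choose $U\in F'[T]$ with $|u-U(t)|<r$. Then
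$$\operatorname{dist}(U(t),F')=r,\qquad|U(t)-e(a)|\le|t-a|\quad(a\in F').\tag{3}$$

Write $U(T)=\sum U_i(a)(T-a)^i$ and put $\beta_i=|U_i(t)|$. Let $q$ be the largest index $i\ge1$ at which $\beta_ir^i$ is maximal. Choose $a_0\in F'$ with $\rho=|t-a_0|$ so close to $r$ that:

* no non-zero $U_i$ vanishes on the disc $\mathbf D=\{|T-a_0|\le\rho\}$;
* $\beta_i\rho^i<\beta_qr^q$ for all $i>q$.

In the Taylor expansion at a point of $\mathbf D$, the $q$-th term then strictly dominates the other non-constant terms at all radii in $(r,\rho]$. Hence
$$|U(t)-U(a)|=\beta_q|t-a|^q\qquad(a\in F'\cap\mathbf D).\tag{4}$$
Applying (2) to the polynomials $U-b$ with $b\in F'$ gives $\operatorname{dist}(U(t),F')=\beta_qr^q$. So $\beta_qr^q=r$.

**Proposition 6.1.** *We have $q=1$.*

Assume this for the moment. Then $\beta_1=1$, and every $u'\in\mathcal L$ with $|u'-u|<r$ satisfies
$$|u'-U(a_0)-U_1(a_0)(t-a_0)|<r.$$
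Moving a topological generator by less than its distance to the algebraic closure gives another generator [Tem1, Lemmas 6.3.2 and 6.3.3]. Therefore $\mathcal L'=\overline{F'(u')}=\bigoplus_j\overline{F(u')}\,\xi_j$. Comparing coordinates gives $\mathcal L=\overline{F(u')}$, which proves Theorem 2.2.

### 6.2. Proof of Proposition 6.1

Suppose that $q\ge2$. We will show that $\operatorname{dist}(t,F')$ is attained, which is a contradiction.

Since $\beta_qr^{q-1}=1$, we have $r\in|K^\times|$. Rescale $t$ and $u$ by the same constant from $K$ so that $r=\beta_q=1$. Then $\beta_i\le1$ for all $i\ge1$.

*Step 1. A trivialization.* There is a $\pi\in K$ with $0<|\pi|<1$ such that $\Lambda=K^\circ/\pi$ contains a copy of $k$ and
$$F'^\circ/\pi\cong\kappa'\otimes_k\Lambda\tag{5}$$
as algebras over $F_0^\circ/\pi=k(x)\otimes_k\Lambda$, compatibly with residues.

To see this, first take $\pi$ dividing $p=\operatorname{char}k$. Lift a transcendence basis of $k$ over the prime field to $\Lambda$, with compatible $p$-power roots if $p>0$. Hensel's lemma then extends the lift to $k$. Next, $F'^\circ$ is finite free over $F_0^\circ$. Its finitely many structure constants agree with their residues modulo $\pi$ once $|\pi|$ is close enough to $1$. This gives (5).

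For a $k$-subspace $W\subset\kappa'$, let $W^\natural\subset F'^\circ$ be the preimage of $W\otimes\Lambda$. Lifts of a basis of $\kappa'$ over $k$ are orthonormal over $K$. Consequently:

$(\ast)$ If $z\in W^\natural$ and $|z|=|\lambda|>|\pi|$ with $\lambda\in K$, then the residue of $z/\lambda$ lies in $W$.

*Step 2. An equation for the approximations of $t$.* Having fixed $\pi$, improve $a_0$ so that $\delta=\rho^{-1}$ satisfies $\delta^q>|\pi|$. Choose $\gamma\in K$ with $|\gamma|=\rho$, and put $\tau=(t-a_0)/\gamma$. Then $|\tau-b|>\delta$ for all $b\in F'$, and the infimum is $\delta$.

For $b\in F'^\circ$ put $a=a_0+\gamma b$ and
$$\Phi(b)=\frac{\sum_{i\le q}U_i(a_0)\gamma^ib^i-e(a)}{U_q(a_0)\gamma^q}=b^q+\sum_{i<q}c_ib^i-c\,e(b).$$
The coefficients $c_i$ and $c$ lie in $F'^\circ$; for $c_0$ this follows from (3) and (4). Moreover, $\Phi(b)$ differs from $(U(a)-e(a))/(U_q(a_0)\gamma^q)$ by less than $\delta^q$. So (3) and (4) give
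$$|\Phi(b)|\le|\tau-b|^q.\tag{6}$$

If $b,b'\in F'^\circ$ and $|b-b'|>\delta$, then
$$|\Phi(b)-\Phi(b')-(b-b')^q|<|b-b'|^q.\tag{7}$$
Indeed, the corresponding points $a,a'$ satisfy $1<|a-a'|\le\rho$. So the $q$-th Taylor term dominates in $U(a)-U(a')$, and $U_q(a')/U_q(a_0)$ has residue $1$. Finally, $|e(a-a')|\le|a-a'|<|a-a'|^q$, because $q\ge2$.

*Step 3. The approximations have bounded poles.* Under (5), each $c_i$ is a finite $\Lambda$-linear combination of elements $c_{i\alpha}\in\kappa'$. The $F_0^\circ$-linear map $c\,e$ is a finite $\Lambda$-linear combination of $k(x)$-linear endomorphisms $e_\alpha$ of $\kappa'$.

Let $Z$ be the normalization of $\mathbf P^m_k$ in $\kappa'$. For an effective divisor $\Delta$ on $\mathbf P^m_k$, put $W_n=H^0(Z,\mathcal O(n\Delta))$. These spaces are finite-dimensional. The $e_\alpha$ are rational endomorphisms of the direct image of $\mathcal O_Z$. So, for $\Delta$ large, we have $c_{i\alpha}\in W_1$ and $e_\alpha(W_1)\subset W_2$. As $q\ge2$, it follows that
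$$\Phi(W_1^\natural)\subset W_q^\natural.$$
Since $Z$ is normal, an element $f\in\kappa'$ with $f^q\in W_q$ lies in $W_1$.

We claim that for every $b\in F'^\circ$ there is a $b'\in W_1^\natural$ with $|b-b'|\le|\tau-b|$. Choose a complement $V$ of $W_1$ in $\kappa'$, and write $b=b'+b''$ with $b'\in W_1^\natural$ and $b''\in V^\natural$.

Suppose that $|b''|=|\lambda|>|\tau-b|$, with $\lambda\in K$. By $(\ast)$, the residue $f$ of $b''/\lambda$ is a non-zero element of $V$. By (6) and (7), the element $\Phi(b')/\lambda^q$ has residue $-f^q$. Since $|\lambda|^q>\delta^q>|\pi|$, property $(\ast)$ gives $f^q\in W_q$. Then $f\in W_1$, which is impossible. This proves the claim.

*Step 4. Passing to the limit.* Let $w_1,\dots,w_N$ lift a basis of $W_1\otimes1$, and let $M$ be their $K^\circ$-span. By Step 3, $\inf_{b\in M}|\tau-b|=\delta$. So (6) gives $\inf_{b\in M}|\Phi(b)|\le\delta^q$.

Modulo $\pi$, the coordinates of $\Phi(\sum\lambda_iw_i)$ in a basis of $W_q$ are polynomials $\Phi_j(\lambda)$ with coefficients in $K^\circ$. Thus the system
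$$|\lambda_i|\le1,\qquad|\Phi_j(\lambda)|\le\theta$$
has a solution in $K$ for every $\theta>\delta^q$.

It also has one for $\theta=\delta^q$. Indeed, take bounded sequences in $K$ modulo those tending to zero along a non-principal ultrafilter. They form a real-valued extension field of $K$, in which the system is solvable. By Robinson's theorem, a non-trivially valued algebraically closed field is existentially closed among its valued extensions [Rob].

We obtain $b_*\in M$ with $|\Phi(b_*)|\le\delta^q$. Choose $b\in F'^\circ$ with $|\tau-b|<|\tau-b_*|$. Then $|b-b_*|=|\tau-b_*|>\delta$, and (7) gives
$$|\Phi(b)-\Phi(b_*)|=|\tau-b_*|^q.$$
But $|\Phi(b)|\le|\tau-b|^q$ and $|\Phi(b_*)|\le\delta^q$ are both smaller than $|\tau-b_*|^q$. This contradiction completes the proof. ∎
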